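\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{fullpage}

\title{Longest paths, connectivity, and bound vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{DEF}[THM]{Definition}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}

\newenvironment{pfof}[1]{\noindent{\bf Proof of #1.}}{\qed\medskip}

\begin{document}
\maketitle

\begin{abstract}
A vertex of a path is called bound if all its neighbors lie on the path.
In 2024, Zhan conjectured that in a $k$-connected graph, $k \ge 2$, every
longest path between two given vertices has $k-1$ internal bound vertices.
The case $k=2$ would imply Thomassen's chord conjecture. We disprove Zhan's
conjecture by constructing $2$-connected graphs in which such a path has no
bound vertex at all. We also show that a relaxed version holds: such a path
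always has $k/2-O(\sqrt{k})$ vertices with $O(\sqrt k)$ neighbors outside it.
\end{abstract}

\section{Introduction}

A {\em chord} of a cycle is an edge which joins two of its vertices but does
not belong to it. In 1976, Thomassen (see \cite{Th89}) conjectured that every
longest cycle in a $3$-connected graph has a chord. He proved this for cubic
graphs \cite{Th97}, and Birmel\'e \cite{Bi} proved it for graphs with no
$K_{3,3}$-minor. Thomassen \cite{Th18} also showed that if a $3$-connected
graph has minimum degree at least $4$, then some longest cycle has a chord.
Harvey \cite{Ha} conjectured that $3$-connectivity can be weakened to
$2$-connectivity together with minimum degree at least $3$.

Call a vertex of a path or a cycle {\em bound} if all its neighbors lie on that
path or cycle. A bound vertex of degree at least $3$ on a cycle gives a chord.
Longest paths have many bound vertices. Chen (see \cite{Zh}) observed that
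there are at least $d+1$ of them if the minimum degree is $d$, and Liu, Yang and
Zeng \cite{LYZ} recently found $k+1$ independent ones in every $k$-connected
non-Hamiltonian graph. Zhan \cite{Zh} conjectured that bound vertices persist
when both ends of the path are prescribed: {\em for $k\ge 2$, every longest
$(x,y)$-path in a $k$-connected graph has $k-1$ internal bound vertices}.
The graph $K_{k,n}$, with $n$ large and $x,y$ in the smaller class, shows that
one cannot ask for more.

Zhan singled out a weak form of the case $k=2$, which asks only for one bound
vertex, possibly $x$ or $y$. He showed that it implies the conjectures of
Harvey and Thomassen, and he gave an equivalent formulation called the ST
conjecture. He reported that the full conjecture holds for all graphs with at
most $10$ vertices, and Li and Liu \cite{LL} proved the case $k=2$ for cubic
graphs. Our main theorem shows that even the weak form fails, so that
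Conjectures 3, 4 and 6 of \cite{Zh} are all false.

\begin{THM} \label{thm_path}
For every integer $m \ge 18$, there is a $2$-connected graph on $18m+22$
vertices which contains vertices $x,y$ and an induced longest $(x,y)$-path
with no bound vertex.
\end{THM}

The same happens for cycles. In particular, the degree condition in Harvey's
conjecture cannot be restricted to the vertices of the cycle.

\begin{THM} \label{thm_cycle}
There are infinitely many $2$-connected graphs with a chordless longest cycle
all of whose vertices have degree at least $3$.
\end{THM}

It is natural to ask what remains of the conjecture. If a vertex is allowed a
few neighbors outside the path, then the predicted number is correct up to a
factor of about two.

\begin{THM} \label{thm_positive}
There is a constant $c$ such that every longest $(x,y)$-path in a $k$-connected
graph contains at least $k/2-c\sqrt{k}$ internal vertices, each having at most
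$c\sqrt{k}$ neighbors outside the path.
\end{THM}

Our proofs loosely resemble an idea of Lee and Sudakov \cite{LS} from their work on
pancyclicity. They cut a Hamilton cycle into short intervals, record the chords
between intervals in an auxiliary graph, and identify patterns of chords which
reroute the cycle while missing only a few controlled vertices. For Theorem
\ref{thm_path} we choose an auxiliary graph so
that every new pattern misses an entire interval. For Theorem
\ref{thm_positive} we decide in advance which vertices may be missed, and show
that the rerouting gains more than it loses. There the pattern is not explicit,
but comes from a parity theorem of Cameron and Thomassen \cite{CT}, which
extends work of Thomason \cite{Tn}. Parity arguments were applied to the chord
conjecture in \cite{Th97,Th18}, and were combined with the Local Lemma in
\cite{Th98}.

Section \ref{section_example} contains the proofs of Theorems \ref{thm_path}
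and \ref{thm_cycle}. Sections \ref{section_structural} and \ref{section_proof}
are independent of it and prove Theorem \ref{thm_positive}. All graphs are
finite and simple, and the constants have not been optimized.

\section{The counterexample}
\label{section_example}

Our auxiliary graph is the Petersen graph $Q$. We draw it as a cycle
$u_1u_2\cdots u_9u_1$ with the three chords $u_1u_6$, $u_3u_7$, $u_4u_9$, and a
tenth vertex $w$ adjacent to $u_2$, $u_5$ and $u_8$. We need the following
property. Uniqueness properties of this kind are familiar from constructions of
uniquely Hamiltonian graphs \cite{ES,Fl}.

\begin{PROP} \label{prop_petersen}
The only cycle of $Q$ which contains the edge $u_9u_1$ and all the vertices
$u_1,\ldots,u_9$ is $u_1u_2\cdots u_9u_1$.
\end{PROP}
\begin{proof}
Since $Q$ is not Hamiltonian, such a cycle avoids $w$. It therefore contains the
paths $u_1u_2u_3$, $u_4u_5u_6$ and $u_7u_8u_9$. As it also contains $u_9u_1$,
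its last two edges match $\{u_3,u_7\}$ with $\{u_4,u_6\}$. Since $u_3u_6$ is not
an edge, they are $u_3u_4$ and $u_6u_7$.
\end{proof}

We will replace each $u_i$ by a copy of the following graph $A$. It consists of
a path $h\,z\,f_1f_2\cdots f_m$, called the {\em spine}, and vertices
$t_1,\ldots,t_m$, where $t_j$ is adjacent to $h$ and $f_j$. The vertices $h$,
$z$ and $f_m$ are the {\em terminals}. The graph $A$ is $2$-connected, since it
is obtained from the cycle $hzf_1t_1h$ by adding the ears
$f_jf_{j+1}t_{j+1}h$. Every spine vertex other than $z$ has a neighbor outside
the spine, yet a path through $A$ can use very few of these neighbors.

\begin{PROP} \label{prop_gadget}
A path in $A$ between two terminals has at most $m+4$ vertices. A path in $A$
between $h$ and $f_m$ has at most $m+2$ vertices.
\end{PROP}
\begin{proof}
If $t_j$ lies on a path between terminals, then the path contains the edge
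$t_jh$. Thus the path has at most two vertices outside the spine, and the spine
has $m+2$ vertices.

Now suppose that the path goes from $h$ to $f_m$ and contains some $t_j$. Then
$ht_j$ is its only edge at $h$, so it contains no other $t_i$. It also misses
$z$, whose only neighbors in $A$ are $h$ and $f_1$. Hence it has at most $m+2$
vertices.
\end{proof}

\begin{pfof}{Theorem \ref{thm_path}}
Take disjoint copies $A_1,\ldots,A_9$ of $A$, and let $h_i,z_i,g_i$ be the
copies of $h,z,f_m$ in $A_i$. Add the edges $g_ih_{i+1}$ for $1\le i\le 8$, and
add four new vertices with neighborhoods
\[ \{z_1,z_6\},\qquad \{z_3,z_7\},\qquad \{z_4,z_9\},\qquad \{z_2,z_5,z_8\}. \]
The resulting graph $G$ has $9(2m+2)+4=18m+22$ vertices. Let $x=h_1$ and
$y=g_9$, and let $P$ be the $(x,y)$-path formed by the nine spines. This path is
induced, has $9(m+2)$ vertices, and has no bound vertex.

Contracting each $A_i$ to a vertex $u_i$ and suppressing the first three new
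vertices turns $G$ into $Q-u_9u_1$, which is $2$-connected. Deleting a vertex
of $A_i$ leaves the rest of $A_i$ connected and destroys at most one edge
leaving it. Deleting a new vertex corresponds to deleting either an edge or the
vertex $w$. Hence $G$ is $2$-connected.

Let $P'$ be any $(x,y)$-path in $G$, and consider the cycle $P'+xy$ in $G+xy$.
Exactly three edges of $G+xy$ leave $A_i$, one at each terminal. So the cycle
either avoids $A_i$ or meets it in a single path between two terminals.
Consequently it projects onto a cycle of $Q$ through the edge $u_9u_1$.

If $P'$ meets all nine copies, then by Proposition \ref{prop_petersen} it
crosses each $A_i$ from $h_i$ to $g_i$ and uses none of the four new vertices.
By Proposition \ref{prop_gadget}, it has at most $9(m+2)$ vertices. Otherwise it
meets at most eight copies, and the same proposition bounds its number of
vertices by
\[ 8(m+4)+4 = 9(m+2)-(m-18) \le 9(m+2). \]
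Therefore $P$ is a longest $(x,y)$-path.
\end{pfof}

\begin{pfof}{Theorem \ref{thm_cycle}}
Take two copies of $G$, and join the vertex $y$ of each copy to the vertex $x$ of
the other. The resulting graph is $2$-connected. The two copies of $P$ form a
chordless cycle of length $18m+36$, all of whose vertices have degree at least
$3$. A cycle through the two new edges contains an $(x,y)$-path of each copy and
nothing else, so it has length at most $18m+36$. Every other cycle lies in one
copy, and has length at most $18m+22$.
\end{pfof}

\section{A structural lemma}
\label{section_structural}

We now turn to Theorem \ref{thm_positive}. By increasing $c$, we may assume
that $k$ is large. In this section and the next, $G$ is a $k$-connected graph,
$P$ is a longest $(x,y)$-path, and $V=V(P)$. Put $s=\lceil 10\sqrt k\rceil$ and
$r=2000$. Let $U$ consist of $x$, $y$ and all vertices of $P$ with fewer than
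$12s$ neighbors outside $P$. It suffices to derive a contradiction from the
assumption
\[ |U|\le k/2-6s. \]

Let $L$ be the set of vertices of $V\setminus U$ which are next to a vertex of
$U$ on $P$, and let $W=V\setminus(U\cup L)$. Let $T$ be the set of components of
$G-V$. It is nonempty, since otherwise $|U|=|V(G)|>k$. No component has two
neighbors which are consecutive on $P$. So its neighborhood is a cutset, and has
at least $k$ vertices, of which at most $2|U|$ lie in $U\cup L$. Thus every
component has at least $12s$ neighbors in $W$.

Let $C$ be the cycle $P+xy$, whether or not $xy$ is an edge of $G$. Distances
will always be measured along $C$, and the two neighbors of a vertex on $C$ are
its {\em sides}.

Let $B$ be the bipartite graph on $V\setminus U$ and $T$ in which $v$ is joined
to $t$ if $v$ has a neighbor in the component $t$. The edge $vt$ is {\em thin} if
there is exactly one such neighbor, and {\em thick} otherwise. In a subgraph of
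$B$, two vertices $u,v$ are {\em linked at $t$} if $ut$ and $vt$ are thin edges
of this subgraph. A vertex of $V\setminus U$ is {\em large} if its degree in $B$
is at least $6s$, and {\em small} otherwise. Every small vertex $v$ lies on a
thick edge, and we fix one, say $v\pi(v)$.

Our aim is to construct a rooted spanning forest of $B$ in which sides of roots
are linked only in a very restricted way. The roots will be chosen from the
following trees.

\begin{DEF}
A {\em core} is a tree in $B[W\cup T]$ with exactly $2s$ vertices of $W$, in
which every vertex of $W$ has degree at most two, every vertex of $T$ lies on at
most two thin edges, and no two linked vertices are at distance two.
\end{DEF}

Fix a maximal family of disjoint cores. From now on the word core refers to a
member of this family. Let $R$ be the set of vertices of $W\cup T$ which lie in
no core.

\begin{PROP} \label{prop_order}
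The set $R$ can be ordered so that each of its vertices which is large or lies
in $T$ has at most $2s+1$ later neighbors in $B$, and for each small $v\in R$,
the vertex $\pi(v)$ lies in a core or precedes $v$.
\end{PROP}
\begin{proof}
Construct the order greedily. If this fails, there is a nonempty set
$R'\subseteq R$ in which every large vertex and every vertex of $T$ has at least
$2s+2$ neighbors, and which contains $\pi(v)$ for every small $v\in R'$. We
contradict maximality by growing a further core in $R'$.

Start with a vertex of $R'\cap T$ and call it active. The active vertex $t$ will
always lie on at most one thin edge of the tree. While the tree has fewer than
$2s$ vertices of $W$, pick a neighbor $v\in R'$ of $t$ which is outside the tree
and is not at distance two from the other end of that thin edge. If $v$ is small
and $\pi(v)$ is in the tree, add the edge $v\pi(v)$. Otherwise choose a neighbor
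$t'\in R'$ of $v$ outside the tree, taking $t'=\pi(v)$ if $v$ is small. This is
possible because the tree has at most $2s$ vertices of $T$. Add $tv$ and $vt'$,
and make $t'$ active in place of $t$. The final tree has all the required
properties.
\end{proof}

We now assign parents to the vertices outside the cores. A small vertex $v\in R$
gets the parent $\pi(v)$. Any other vertex of $R$ is called {\em free} if it has
at least $s$ neighbors in the cores, and {\em non-free} otherwise.

A non-free vertex of $T$ has at least $9s$ earlier neighbors in $R$, while every
vertex of $R\cap W$ has at most $6s$ later neighbors. By Hall's theorem, the
non-free vertices of $T$ can be given distinct parents among their earlier
neighbors in $R$. A non-free vertex $v\in W$ has at least $3s$ earlier neighbors
in $R$. Discard the at most two whose parent is at distance two from $v$. Since
$3s-2\ge 2s+1$, Hall's theorem gives these vertices distinct parents as well.

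Call the edges of the cores and the parent edges chosen so far {\em fixed}, and
call two vertices linked by fixed edges a {\em fixed pair}. Every vertex of $W$
lies on at most two fixed edges, and every vertex of $T$ lies on at most two
thin fixed edges. So every vertex belongs to at most two fixed pairs. By
construction, no fixed pair is at distance two.

Next we deal with $L$. Call a core {\em special} if more than $s/2$ of its
vertices have a side in $L$, and {\em ordinary} otherwise. At most $|L|\le k$
vertices of $W$ have a side in $L$, so the number $q$ of special cores is at most
$2k/s\le s/50$. In each special core greedily choose a {\em special root} with a
side in $L$, so that these roots are at pairwise distance at least three. Let
$S$ be the set of their $2q$ sides.

A small vertex $b\in L$ gets the parent $\pi(b)$. Give the large vertices of
$L\cap S$ distinct parents which are not joined to $S$ by fixed edges. This
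excludes at most $6q$ choices at each step. Call these parents {\em reserved},
and give every reserved free vertex a parent which lies in a core but not in $S$.
The remaining vertices of $L$ get arbitrary neighbors in $B$ as parents. Call a
vertex of $W$ {\em guarded} if one of the thin edges chosen so far joins it to a
reserved vertex. There are at most $4q$ guarded vertices, and none is in $S$.

Since $2s-s/2-12q\ge s$, we can choose $s$ {\em candidates} in each ordinary
core: vertices of $W$ which have no side in $L$, have no guarded side, and are
at distance at least three from all special roots.

It remains to choose parents for the unreserved free vertices. Call $b\in R\cap
W$ {\em mobile} if either it is free, or it is non-free and its parent is free
and unreserved. In the first case $b$ controls the choice of its own parent, and
in the second case that of its parent's parent. No choice is controlled by two
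vertices. For a vertex $o$ of a core, write $K(o)$ for that core. Put
$M(o)=\{o\}$ if $o\in W$. If $o\in T$, let $M(o)$ be the set of vertices joined
to $o$ by thin edges of $K(o)$. Thus $|M(o)|\le2$.

For each mobile vertex $b$, select $r$ {\em options} for the parent which it
controls. These are unreserved vertices $o$ of the cores, adjacent to the free
vertex in question, such that $M(o)$ has no vertex at distance two from $b$.
Every vertex lies in $M(o)$ for at most two of the possible choices $o$. Hence at
least $s-2q-4\ge r$ choices are available. Let $N(o)$ be the set of candidates
with a side in $M(o)$, so that $|N(o)|\le4$.

A {\em request} is a pair $(z,b)$, where $z$ is a candidate and $b$ is a mobile
side of $z$. Consider a linear order of the cores in which the special cores are
the largest. For a request $(z,b)$, call an option $o$ of $b$ {\em high} if
$K(o)>K(z)$, and put
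\[ \ell(o)=|\{z'\in N(o): K(z')\le K(z)\}|. \]
If there is a high option, the request always selects one which minimizes
$\ell$, and its {\em cost} is this minimum. Otherwise the request is
{\em spread}: it selects a uniformly random option $o$, and its cost is
$5+\mathbb{E}\,\ell(o)$. Every cost is at most $9$. Fix an order which minimizes
the total cost of all requests.

\begin{PROP} \label{prop_load}
For every ordinary core $K$, at most $18s$ spread requests have an option in
$K$. Moreover, if $o$ denotes the option selected by $(z,b)$, then
\[ \sum_{(z,b):\,K(z)\ge K}\mathbb{E}\,|N(o)\cap K|\le 18s. \]
\end{PROP}
\begin{proof}
To a request $(z,b)$ with $K(z)\ge K$ give the weight $\mathbb{E}|N(o)\cap K|$,
increased by one if it is spread and has an option in $K$. All spread requests
with an option in $K$ satisfy $K(z)\ge K$. So it is enough to bound the total
weight by $18s$.

Move $K$ above all other ordinary cores. The cost of a request with $K(z)<K$
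does not change. The cost of a request with $K(z)>K$ drops by at least its
weight. Indeed, if it is spread and has an option in $K$, then its old cost is at
least $4$ plus its weight, and its new cost is at most $4$. In the other cases it
can select as before, and the vertices of $K$ no longer count in $\ell$.
Finally, there are at most $2s$ requests with $K(z)=K$. Each had cost at least
its weight and now has cost at most $9$. Thus the total cost increases by at most
$18s$ minus the total weight. By minimality it cannot decrease.
\end{proof}

\begin{LEMMA} \label{lemma_structural}
The graph $B$ has a rooted spanning forest $F$ in which the vertices of $L$ are
leaves, and whose roots lie in $W$ and are at pairwise distance at least three.
The roots are linearly ordered, each is special or ordinary, and the following
hold.
\begin{enumerate}[(i)]
\item Every special root has a side which is not linked to a side of any root.
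\item Suppose that $u,v$ are sides of ordinary roots $z_u\le z_v$, and are
linked at $t$. Then $t$ is the parent of $u$, and the tree containing $t$ has a
root larger than $z_u$. Moreover, no two sides of ordinary roots are linked at a
descendant of $u$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Independently for each ordinary core, choose a uniformly random candidate $z$ as
its root, and let the requests $(z,b)$ select their options independently. We
want to avoid the following events, one for each tuple of objects named.
\begin{enumerate}[(a)]
\item Two candidates at distance at most two are chosen.
\item Two candidates are chosen, and a side of one forms a fixed pair with a side
of the other.
\item Candidates $z,z'$ are chosen and a request $(z,b)$ selects $o$, where
$z'\in N(o)$, and $K(z')\le K(z)$ or $K(o)\le K(z)$.
\item Two spread requests of chosen candidates select the same option $o\in T$.
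\end{enumerate}
In (c) we have $z'\ne z$, because $b$ lies in no core and $M(o)$ has no vertex at
distance two from $b$. Each event depends on the choices of at most two cores.
We bound the total probability of the events which involve a given core $K$.

Types (a) and (b) contribute at most $4/s$ and $8/s$. Events of type (c) with
$z\in K$ contribute at most $8/s$. Those with $z'\in K$ and $K\le K(z)$
contribute at most $18/s$, by Proposition \ref{prop_load}. In the other events
of type (c) with $z'\in K$, the request is spread. There are at most $2s$
choices of $z'$ and its side $a\in M(o)$. At most $18s$ spread requests have an
option in $K(a)$, and each selects an option with $a\in M(o)$ with probability at
most $2/r$. These events contribute at most $2s\cdot18s\cdot(2/r)/s^2=72/r$.
Type (d) contributes at most $2s\cdot r\cdot 18s/(sr)^2=36/r$ for requests of
distinct candidates, and at most $1/r$ for requests of the same candidate.
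The total is at most
\[ \frac{38}{s}+\frac{109}{r}<\frac18 . \]
Hence the events which share a core with a given event have total probability
less than $1/4$. The general Local Lemma \cite[Lemma 5.1.1]{AS}, with each event
given twice its probability as its parameter, yields an outcome in which none of
the events occurs.

By (a), each mobile vertex has selected at most one option. Use these options,
and give every remaining free vertex an arbitrary unreserved parent in a core.
Following parents always leads to a core, so we obtain a spanning forest $F$
with one core in each tree. Order the roots as their cores are ordered.

For (i), let $b\in L$ be a side of a special root. If $b$ is small, its only edge
in $F$ is thick. Otherwise $b$ can be linked only to guarded vertices and to
vertices of $L\setminus S$, and none of these is a side of a root.

For (ii), note that $u,v\in W$ and that $t$ is not reserved. Also $u,v$ is not a
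fixed pair, by (b) and because fixed pairs are not at distance two. This leaves
two possibilities. In the first, one of $u,v$ is a mobile child of $t$ which
selected an option $o$, and the other lies in $M(o)$. By (c), the mobile vertex
is $u$ and $K(o)>K(z_u)$. In the second, $u$ and $v$ are both free and selected
$o=t$. By (d), this option is high for one of their requests, so again
$K(o)>K(z_u)$. In both cases $u$ is a mobile child of $t$, and $t$ lies in the
same tree as $K(o)$. Finally, every descendant of $u$ in $T$ is non-free. Two
vertices of $W$ linked there form a fixed pair, so they are not both sides of
ordinary roots.
\end{proof}

\section{Proof of Theorem \ref{thm_positive}}
\label{section_proof}

The rerouting comes from the following result of Cameron and Thomassen
\cite{CT}.

\begin{THM} \label{thm_parity}
Let $e$ be an edge of a graph which has a vertex of odd degree. Then the number
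of cycles containing $e$ and all vertices of odd degree is even.
\end{THM}

We sum this statement over many subgraphs. The outcome is in the spirit of the
parity results on spanning trees in \cite{CE}.

\begin{LEMMA} \label{lemma_reroute}
Let $H$ be the edge-disjoint union of a cycle $C$ and a spanning forest. Suppose
that $Z\subsetneq V(C)$ contains exactly one vertex of each tree, and put
$O=V(C)\setminus Z$. Then $H$ has a cycle $D\ne C$ containing $O$ such that every
component of $H-E(D)$ meets $V(D)\setminus O$.
\end{LEMMA}
\begin{proof}
Fix an edge $e$ of $C$. Count the pairs $(J,D)$, where $J$ is a spanning subgraph
of $H$ in which all vertices of $O$ have odd degree, and $D$ is a cycle of $J$
containing $e$ and all vertices of odd degree in $J$. By Theorem
\ref{thm_parity}, the number of pairs is even.

Now fix a cycle $D$ containing $e$ and $O$. Choosing $J$ amounts to choosing a
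subset of $E(H)\setminus E(D)$ with odd degrees on $O$ and even degrees outside
$D$. This is a linear system over $\mathbb{F}_2$ with $|O|+|V(H)|-|V(D)|$
equations. It has equally many unknowns, since $|E(H)|=|O|+|V(H)|$. Thus the
number of solutions is odd exactly when the system is nonsingular.

For $D=C$ it is nonsingular. Indeed, a nonempty set of forest edges has two
vertices of odd degree in some tree, and these cannot both lie in $Z$. So the
system is also nonsingular for some $D\ne C$. If a component of $H-E(D)$ avoided
$V(D)\setminus O$, then each of its vertices would carry an equation, and their
left-hand sides would sum to zero. This is impossible.
\end{proof}

Let $F$ be the forest of Lemma \ref{lemma_structural}, and let $H=C\cup F$, a
graph on $V\cup T$. Regard each vertex of $U$ as a further tree, and let $Z$
consist of $U$ and the roots of $F$. Let $O$ and $D$ be as in Lemma
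\ref{lemma_reroute}.

We first claim that $D$ contains every edge of $C$ which meets $U$. Such an edge
lies on a subpath of $C$ with ends in $L$ and interior in $U$. In $H$, the
interior vertices have degree two, while the ends have degree three and belong to
$O$. If this subpath were not contained in $D$, it would be a component of
$H-E(D)$ avoiding $V(D)\setminus O$. This proves the claim. In particular $D$
contains $xy$, and the only vertices of $V$ which it misses are roots.

Suppose that $D$ misses $j$ roots and uses $j'$ vertices of $T$. At every vertex
of $V\cap V(D)$, the number of edges of $F$ used by $D$ equals the number of
edges of $C$ not used by $D$. Each missed root has two sides on $D$, so
$2j'\ge 2j$. Delete $xy$ from $D$, and replace each vertex of $T$ by a path
through the corresponding component. This gives an $(x,y)$-path of $G$ with at
least $|V|-j+j'$ vertices. If $D$ has a thick edge, one of the replacing paths can
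be chosen with at least two vertices, which gains one more.

Since $P$ is longest, $j'=j$ and $D$ has no thick edge. Equality in the count
also shows that every edge of $C$ not in $D$ is incident with a missed root.
Hence the vertices of $V$ at which $D$ uses an edge of $F$ are exactly the sides
of missed roots, and $D$ arranges them in linked pairs. Moreover $j\ge1$, because
$D\ne C$. By Lemma \ref{lemma_structural}(i), all missed roots are ordinary.

Let $z$ be the smallest missed root. Let $X$ consist of the vertices of the tree
rooted at $z$, the two sides of $z$, and all descendants of these sides. Apply
Lemma \ref{lemma_structural}(ii) to the linked pairs on $D$. It shows that $D$
joins each side of $z$ to its parent, and that $X$ contains no vertex of
$T\cap V(D)$. Since $z$ is the only vertex of $Z$ in $X$, the set $X$ avoids
$V(D)\setminus O$.

On the other hand, no edge of $H-E(D)$ leaves $X$. The only edges of $F$ which
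can leave $X$ join the sides of $z$ to their parents, and they belong to $D$. An
edge of $C$ not in $D$ joins a missed root $z'$ to one of its sides $v$. If
$z'=z$, both ends lie in $X$. If $z'\ne z$, then $z'\notin X$, and $v$ is not a
side of $z$. If $v$ were in $X$, then so would be all its neighbors in $F$,
although one of them lies in $T\cap V(D)$. So neither end lies in $X$.

Thus $X$ is a nonempty union of components of $H-E(D)$ which avoids
$V(D)\setminus O$, contrary to Lemma \ref{lemma_reroute}. We conclude that
$|U|>k/2-6s$, which proves Theorem \ref{thm_positive}.

\section{Concluding Remarks}

We have shown that Zhan's conjecture fails for $k=2$, in each of the forms in
which it was proposed as a route to the chord conjecture. Our construction does
not decide the cases $k\ge 3$, and it does not refute the conjectures of
Thomassen and Harvey, because the vertices $t_j$ have degree two. This is
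essential to its analysis, which uses that only three edges leave each copy of
$A$, and that every visit to a vertex $t_j$ takes an edge at $h$.

Theorem \ref{thm_positive} falls short of the conjecture for large $k$ in two
respects. The factor of two is lost because the vertices of $L$ must be leaves of
the forest. The neighbors outside the path are needed to give the vertices a
choice of parents. It would be interesting to know whether sufficiently high
connectivity forces even one bound vertex on every longest $(x,y)$-path.

\end{document}
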